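\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{Pr}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Rs}{R^{\mathrm{s}}}
\newcommand{\Rd}{R^{\mathrm{d}}}
\newcommand{\Rm}{R^{\mathrm{m}}}
\newcommand{\Rx}{R^{\mathrm{x}}}
\newcommand{\tR}{\tilde{R}}

\title{Revenue Gaps for Static and Dynamic Posted Pricing\\with Non-Identical Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ homogeneous goods to $n$ unit-demand buyers with independent valuations. For identically distributed valuations, D\"utting, Fischer, and Klimm determined the worst-case ratio between the revenues of dynamic prices and of a single static price. We remove the assumption of identical distributions. For regular distributions and several goods, the ratio was then known only up to constant factors, as $\Theta(\log k)$. We show that for $n=k$ it is exactly
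\[
\Gamma_k=1+\sum_{m=1}^{k-1}\frac{\sqrt{1+4/m}-1}{2},
\]
and that for $n>k$ it is $\Gamma_k+1/k+O(k^{-3/2})$, where the exponent $3/2$ cannot be improved. In particular the ratio is $\ln k+C+O(1/k)$ for all $n\geq k$, with an explicit constant $C\approx0.764$. For general distributions the ratio is exactly $\tau+\max\{0,1-k/N\}$ when there are $\tau$ types of buyers and the most frequent type occurs $N$ times. The case $\tau=1$ is the known bound of $2-k/n$. All bounds remain valid when dynamic prices are replaced by the optimal auction or by its ex-ante relaxation.
\end{abstract}

\section{Introduction}

In the 1840s the French engineer Jules Dupuit studied how tolls should be set on bridges and railways. He noticed that a single toll is too high for some travelers and needlessly low for others, and that an owner who can tell them apart will earn more by charging them differently \citep{Dupuit}. A modern seller with access to purchase histories is in this position with respect to every customer. Such a seller has two reasons to change a price: the stock and the remaining time run down, and the next customer does not look like the last one.

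A seller may nevertheless prefer a single price, because it is simple and treats everyone alike. \citet{DFK} determined how much revenue this can cost when only the first of the two reasons is present. We determine the cost when both are.

\subsection{Our Contribution}

There are $k$ homogeneous goods and $n\geq k$ unit-demand buyers who arrive in sequence. Valuations are independent, and that of buyer $i$ has a known distribution $F_i$. Dynamic prices may depend on the buyer and on the number of goods left, whereas a static price is the same throughout. We write $\Rd$ and $\Rs$ for the respective optimal revenues and study the largest possible value of the revenue gap $\Rd/\Rs$.

When all $F_i$ are equal, \citet{DFK} showed that this value is $k/\E[\min\{\Bin(n,k/n),k\}]$ for regular distributions and $2-k/n$ for general ones. We allow the $F_i$ to differ.

\subsubsection{Results}

For $m\geq1$ let $\pi_m$ be the positive solution of $m\pi(1+\pi)=1$, and define $\Gamma_k$ by
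\begin{equation}\label{eq:gamma}
\pi_m=\frac{\sqrt{1+4/m}-1}{2}\in\Bigl(\frac1{m+1},\frac1m\Bigr),
\qquad
\Gamma_k=1+\sum_{m=1}^{k-1}\pi_m .
\end{equation}
Thus $\Gamma_2\approx1.618$ is the golden ratio, $\Gamma_3\approx1.984$, and $\Gamma_4\approx2.248$. Figure~\ref{fig:results} compares our results with earlier ones.

\begin{figure}[t]
\centering
\begin{tabular}{@{}llcc@{}}
\toprule
& setting & \textbf{regular} & \textbf{general}\\
\midrule
\textbf{this article} & non-identical, $n=k$ & $\Gamma_k$ & $\tau$\\[2pt]
& non-identical, $n>k$ & $\Gamma_k+\frac1k+O(k^{-3/2})$ & $\tau+\max\{0,1-\frac kN\}$\\
\midrule
\textbf{prior work} & identical & $\frac{k}{\E[\min\{\Bin(n,k/n),k\}]}$ & $2-\frac kn$\\[4pt]
& non-identical, $k=1$ & $\approx2.62$ as $n\to\infty$ & $n$\\[2pt]
& non-identical, $k\geq2$ & $\Theta(\log k)$ & at most $n$\\
\bottomrule
\end{tabular}
\caption{Worst-case values of $\Rd/\Rs$. Here $\tau$ is the number of distinct distributions and $N$ the largest number of buyers who share one.}
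\label{fig:results}
\end{figure}

Our main result concerns regular distributions. For $n=k$, where supply is effectively unlimited, the worst-case gap is exactly $\Gamma_k$. For $n>k$ it lies between $\Gamma_k+1/k$ and $\Gamma_k+1/k+O(k^{-3/2})$, uniformly in $n$. In both cases it is $\ln k+C+O(1/k)$ with $C\approx0.764$. The best previous bounds determined the gap up to a constant factor \citep{JJLZ}, and ours determine it up to a vanishing additive term. The upper bounds hold against the ex-ante relaxation, and hence against the optimal auction.

It is natural to guess that the gap for $n>k$ is exactly $\Gamma_k+1/k$ once $k$ is large. We disprove this: for $n\geq k+\sqrt k$ the excess over $\Gamma_k+1/k$ is $\Theta(k^{-3/2})$. We do not determine the exact gap for fixed $2\leq k<n$, and the constant in our error term is large. We therefore also give a weaker bound that is explicit for every $k$.

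For general distributions we find the exact gap for every $n$, every $k$, and every division of the buyers into types. This result is much easier. It extends the bound of $2-k/n$ for a single type and the bound of $n$ for $n$ types.

\subsubsection{Techniques}

Following \citet{AHNPY}, we pass to the ex-ante relaxation and then to distributions with triangular revenue curves. For a single good, their worst case consists of one buyer with a heavy tail and a continuum of buyers who each purchase with negligible probability. With unlimited supply we find the opposite structure. One heavy-tailed buyer remains, but all other buyers have deterministic valuations.

The key step is an exchange inequality. Giving a buyer a deterministic valuation raises the revenue from that buyer. It also raises demand at all lower prices, so the valuations of the subsequent buyers must fall if the static revenue is to stay the same. We show that the gain always covers the sum of all these losses. The two quantities can be within ten percent of each other, so the estimates have to be rather precise.

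With limited supply we charge a fixed cost for each good sold. The exchange inequality survives this, up to small errors, except for the buyers who account for the last $O(\sqrt k)$ goods. A second effect is that random demand makes a static price lose sales when the goods run out. We show that an instance with enough variance to exploit this also has a smaller ex-ante revenue, and we balance the two effects.

\subsection{Related Work}

The comparison of anonymous and optimal mechanisms for non-identical buyers goes back to \citet{HR}. For a single good, \citet{AHNPY} bounded the gap between the ex-ante relaxation and a static price by about $2.718$ for regular distributions, and showed that the gap can be $n$ for general ones. The tight constant of about $2.62$ is due to \citet{JLTX} for sequential prices and to \citet{JLQTX} for the optimal auction.

For $k$ goods, deterministic valuations $1,1/2,\dots,1/k$ give the well-known lower bound of $H_k=\sum_{m\leq k}1/m\approx\ln k+0.577$. \citet{TW} showed that an auction with an anonymous reserve loses a factor of $\Theta(\log k)$ for regular distributions. \citet{JJLZ} established this order for all four gaps between the optimal auction or sequential prices on one side and an anonymous reserve or a static price on the other. \citet{JLa} extended the logarithmic bound to the quasi-regular distributions of \citet{FJ}. Our bounds sharpen all four gaps and also cover quasi-regular distributions.

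Constant gaps are possible under further assumptions. Examples are large markets in which no single buyer matters \citep{JLa,JLb}, and market segments with a common support and profits that are concave in the price \citep{BCW}. We make no such assumption.

\section{Preliminaries}

There are $k$ goods and $n\geq k$ buyers, who arrive in the order $1,\dots,n$. The valuations $v_i\sim F_i$ are independent and non-negative. Let $D_i(p)=\P[v_i\geq p]$. The \emph{revenue curve} of buyer $i$ is given by $R_i(0)=0$ and $R_i(q)=q\max\{p:D_i(p)\geq q\}$ for $q\in(0,1]$. Its least concave majorant is denoted by $\tR_i$. The distribution $F_i$ is \emph{regular} if $R_i$ is concave, which for distributions with a positive density is the condition of \citet{Myerson}.

The optimal revenue from a \emph{static price} is
\[
\Rs=\sup_{p>0}\;p\,\E\bigl[\min\{|\{i:v_i\geq p\}|,k\}\bigr],
\]
and we assume that $0<\Rs<\infty$. \emph{Dynamic prices} offer buyer $i$ a price $p_{ij}$ when $j\geq1$ goods are left, which is accepted if $v_i\geq p_{ij}$. Their optimal expected revenue is $\Rd$. That of a Bayesian incentive-compatible and individually rational mechanism is $\Rm$.

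We write $s^+=\max\{s,0\}$. All constants hidden in asymptotic notation are absolute.

\section{An Ex-Ante Relaxation}

The \emph{ex-ante relaxation} has value
\[
\Rx=\sup\Bigl\{\sum_{i}\tR_i(q_i):q\in[0,1]^n,\ \sum_iq_i\leq k\Bigr\}.
\]
It is standard that $\Rs\leq\Rd\leq\Rm\leq\Rx$; see \citet{Alaei}, or Lemma~1 of \citet{DFK}, whose proof does not use that the distributions are identical. We will prove upper bounds for $\Rx$ and lower bounds for $\Rd$.

It is convenient to work with the reciprocal $x=1/p$ of a price. A \emph{system} is a finite list of pairs $(x_i,b_i)$ of non-negative reals, called its members, such that $x_1\leq x_2\leq\cdots$ and $x_i+b_i>0$. A pair with $x_i>0$ represents the \emph{triangular distribution} with $D(p)=1/(1+b_ip)$ for $p\leq1/x_i$ and $D(p)=0$ for $p>1/x_i$. This distribution is regular: for $b_i>0$ its revenue curve is $\min\{q/x_i,(1-q)/b_i\}$, and for $b_i=0$ it is the deterministic valuation $1/x_i$. Pairs with $x_i=0$ are limiting cases.

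For $x>0$ let $\theta_i(x)=x/(x+b_i)$. The demand $X(x)$ at price $1/x$ is a sum of independent Bernoulli variables with means $\theta_i(x)$, one for each $i$ with $x_i\leq x$. We put
\[
u(x)=\sum_{x_i\leq x}\theta_i(x),\qquad
W(x)=\sum_{x_i\leq x}\theta_i(x)^2,\qquad
J(K)=\sum_{x_i\leq K}\frac{1-x_i/K}{x_i+b_i},
\]
where $K\in(0,\infty]$. Then $X(x)$ has mean $u(x)$ and variance $V(x)=u(x)-W(x)$, and both $u$ and $W$ are non-decreasing. The \emph{value} $J(K)$ is the profit from offering price $1/x_i$ to each member with $x_i\leq K$ when goods cost $1/K$ each. We call a system \emph{$k$-feasible} if $\E[\min\{X(x),k\}]\leq x$ for all $x>0$, and \emph{feasible} if $u(x)\leq x$ for all $x>0$. These conditions say that no static price earns more than $1$, with $k$ goods and with unlimited supply respectively.

\begin{example}[Two goods and two buyers]
Consider the pairs $(\epsilon,1)$ and $(1/\pi_1,0)$. A static price $p>\pi_1$ earns at most $p/(1+p)<1$, and a static price $p\leq\pi_1$ earns $p+p/(1+p)\leq1$. The individual prices $1/\epsilon$ and $\pi_1$ earn $1/(1+\epsilon)+\pi_1$, which tends to the golden ratio as $\epsilon\to0$. Deterministic valuations alone only give a gap of $3/2$.
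\end{example}

The following lemma is a Lagrangian form of the reduction to triangular distributions of \citet{AHNPY}.

\begin{lemma}\label{lem:reduction}
Let $F_1,\dots,F_n$ be regular with $\Rs=1$, and let $K\in(0,\infty]$. Then $\Rx\leq k/K+\sup J(K)$, where the supremum is over $k$-feasible systems with at most $n$ members and $0<x_i\leq K$ for all $i$.
\end{lemma}

\begin{proof}
Let $\lambda=1/K$ and $M_i=\sup_{p>\lambda}(p-\lambda)D_i(p)$. The affine function $\lambda q+M_i$ majorizes $R_i$ and hence $\tR_i$, so $\Rx\leq\lambda k+\sum_iM_i$. Discard the buyers with $M_i=0$, and for each other buyer choose any $p_i>\lambda$ with $q_i=D_i(p_i)>0$. Put $x_i=1/p_i$ and define $b_i$ by $\theta_i(x_i)=q_i$. After sorting, these pairs form a system with $J(K)=\sum_i(p_i-\lambda)q_i$.

This system is $k$-feasible provided that $D_i(1/x)\geq\theta_i(x)$ for $x\geq x_i$, because its demand is then stochastically dominated by the true demand. For $b_i=0$ this is clear. For $b_i>0$ we have $R_i(q_i)\geq p_iq_i=(1-q_i)/b_i$ and $R_i(1)\geq0$, so by concavity $R_i(q)\geq(1-q)/b_i$ for all $q\geq q_i$. At $q=\theta_i(x)$ this reads $R_i(q)\geq q/x$, which means that $D_i(1/x)\geq q$.
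\end{proof}

This is our only use of regularity in the upper bounds, and it only requires $R_i(q)/(1-q)$ to be non-decreasing. The latter is the quasi-regularity condition of \citet{FJ}.

\section{Regular Distributions}\label{sec:regular}

We can now state our main result.

\begin{theorem}\label{thm:upper}
Consider $k$ goods and $n\geq k$ buyers whose valuations are drawn independently from regular distributions $F_1,\dots,F_n$.
\begin{enumerate}
\item[(i)] If $n=k$, then $\Rx/\Rs\leq\Gamma_k$.
\item[(ii)] For all $n$, $\Rx/\Rs\leq\bigl(2+\ln(k+1)\bigr)/\bigl(1-\frac1{2\sqrt k}\bigr)$.
\item[(iii)] For all $n$, $\Rx/\Rs\leq\Gamma_k+1/k+O(k^{-3/2})$.
\end{enumerate}
\end{theorem}

Since $\pi_m-1/(m+1)=O(m^{-3})$, Theorem~\ref{thm:upper} and the lower bounds in Theorem~\ref{thm:lower} below have the following consequence.

\begin{corollary}\label{cor:log}
For all $n\geq k$, the supremum over regular distributions of each of $\Rd/\Rs$, $\Rm/\Rs$, and $\Rx/\Rs$ is $\ln k+C+O(1/k)$. Here, with $\gamma$ denoting Euler's constant,
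\[
C=\gamma+\sum_{m\geq1}\Bigl(\pi_m-\frac1{m+1}\Bigr)\approx0.764 .
\]
\end{corollary}

The corollary remains true if $\Rs$ is replaced by the revenue of a $(k+1)$st-price auction with the best anonymous reserve. That revenue is never below $\Rs$, and it equals $\Rs$ for the instance of Theorem~\ref{thm:lower}(i) padded with buyers of valuation zero.

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:upper}}

We need four lemmas, which are proved in Appendix~\ref{app:regular}. Call a system \emph{tight} if
\[
(x_1,b_1)=(0,1)\qquad\text{and}\qquad\sum_{i\leq j}\frac1{x_j+b_i}=1\quad\text{for all }j.
\]
A tight system is feasible and satisfies $x_1<x_2<\cdots$.

\begin{lemma}\label{lem:tight}
Let $K\in(0,\infty]$. For every nonempty feasible system with all $x_i\leq K$ there is a tight system with all $x_i\leq K$, with no more members, and with at least the same value $J(K)$.
\end{lemma}

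For a tight system let $h_j(x)=x-\sum_{i\leq j}\theta_i(x)=x\bigl(1-\sum_{i\leq j}\frac1{x+b_i}\bigr)$. This function increases from $0$ to $\infty$ on $[x_j,\infty)$, and we denote its inverse by $z_j$. If the first $j$ members are extended to a longer tight system by deterministic buyers, then these buyers have valuations $1/z_j(1),1/z_j(2),\dots$. In particular $h_1(x)=x^2/(1+x)$ and $1/z_1(m)=\pi_m$.

The next lemma is the exchange inequality. Its right-hand side is the gain from making member $j$ deterministic. Its left-hand side is the resulting loss from any number of deterministic successors.

\begin{lemma}\label{lem:exchange}
For every member $j\geq2$ of a tight system,
\[
\sum_{m\geq1}\Bigl(\frac1{z_j(m)}-\frac1{z_{j-1}(m+1)}\Bigr)\leq\frac1{z_{j-1}(1)}-\frac1{x_j+b_j},
\]
and all terms of the sum are non-negative.
\end{lemma}

When goods cost $1/K$, the pair $(0,1)$ followed by deterministic buyers has value
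\begin{equation}\label{eq:Jstar}
J^*(K)=1+\sum_{m\geq1}\Bigl(\pi_m-\frac1K\Bigr)^+=1+\int_0^K\frac{y^*(x)}{x^2}\,dx,
\qquad y^*(x)=\Bigl\lfloor\frac{x^2}{1+x}\Bigr\rfloor\in[x-2,x].
\end{equation}
A refinement of the exchange inequality shows that this is nearly optimal.

\begin{lemma}\label{lem:horizon}
For all sufficiently large $K$, every feasible system satisfies $J(K)\leq J^*(K)+O(K^{-3/2})$.
\end{lemma}

To pass from $k$-feasible to feasible systems we must control the demand in excess of $k$. Part~(a) of the following lemma is a form of an inequality of \citet{Scarf}, and part~(c) is a standard exponential moment bound.

\begin{lemma}\label{lem:tail}
Let $X$ be a sum of independent Bernoulli variables with mean $u$ and variance $V$. Let $\eta=\E[(X-k)^+]$, and assume that $\E[\min\{X,k\}]\leq k-t$ with $t>0$. Then
\begin{enumerate}
\item[(a)] $\eta\leq V/(4t)$;
\item[(b)] $\eta\leq u\,\P[X\geq k]$;
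\item[(c)] if $V\leq\sigma^2$ and $1\leq\sigma\leq t$, then $\P[X\geq k]\leq e^{1-3t/(4\sigma)}$ and $\eta\leq\sigma e^{-3t/(4\sigma)}$.
\end{enumerate}
\end{lemma}

Finally, we will use the following \emph{scaling} argument. If $u(x)\leq\kappa x$ for all $x\leq K$, then the pairs $(\kappa x_i,\kappa b_i)$ with $x_i\leq K$ form a feasible system whose value at $\kappa K$ is $J(K)/\kappa$. Feasibility beyond $\kappa K$ holds because $u(x)/x$ decreases after the last $x_i$ of a system.

\subsection{Proof of Theorem~\ref{thm:upper}}

We scale the valuations so that $\Rs=1$.

\begin{proof}[Proof of (i)]
A $k$-feasible system with at most $k$ members is feasible. By Lemmas~\ref{lem:reduction} and~\ref{lem:tight} with $K=\infty$, it suffices to bound $J(\infty)$ for a tight system with $\ell\leq k$ members. Let
\[
U_j=\sum_{i\leq j}\frac1{x_i+b_i}+\sum_{m=1}^{\ell-j}\frac1{z_j(m)} .
\]
Lemma~\ref{lem:exchange} gives $U_j\leq U_{j-1}$, so $J(\infty)=U_\ell\leq U_1=\Gamma_\ell\leq\Gamma_k$.
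\end{proof}

For a $k$-feasible system let $\eta(x)=\E[(X(x)-k)^+]$. Then $u(x)\leq x+\eta(x)$, and for $x<k$ Lemma~\ref{lem:tail} applies to $X(x)$ with $t=k-x$.

\begin{proof}[Proof of (ii)]
In a tight system, $\sum_{i\geq2,\,x_i\leq x}\theta_i(x_i)\leq u(x)-\theta_1(x)\leq x^2/(1+x)$. Dividing by $x^2$ and integrating over $(0,k)$ gives $J(k)\leq1+\ln(k+1)$. By Lemma~\ref{lem:tight} this holds for all feasible systems.

Now let $K=k-\sqrt k/2$ and $\kappa=k/K$, and consider a $k$-feasible system. For $x\leq K$, Lemma~\ref{lem:tail}(a) and $V\leq u$ give $u(x)\leq x+u(x)/(2\sqrt k)$, that is, $u(x)\leq\kappa x$. By scaling, $J(K)\leq\kappa(1+\ln(k+1))$. Lemma~\ref{lem:reduction} then yields $\Rx\leq\kappa(2+\ln(k+1))$.
\end{proof}

\begin{proof}[Proof of (iii)]
By (ii) we may assume that $k$ is large. Let $K=k-k^{1/4}$ and consider a $k$-feasible system with $0<x_i\leq K$. By~\eqref{eq:gamma}, $\Gamma_k+1/k=1+J^*(k)$. In view of Lemma~\ref{lem:reduction} we must therefore show that
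\[
\Xi=k/K+J(K)-1-J^*(k)\leq O(k^{-3/2}).
\]
For $x\leq K$, Lemma~\ref{lem:tail}(a) gives
\begin{equation}\label{eq:crude}
u(x)\leq x+V(x)/4,\qquad\text{and hence}\qquad V(x)\leq u(x)\leq4k/3 .
\end{equation}
Define
\[
\sigma^2=\max\Bigl\{\sqrt k,\ \sup_{x\leq K}V(x)\Bigr\},\qquad r=\frac{\sigma}{k^{1/4}}\geq1,\qquad T=\frac{\sigma^2}{16},\qquad K'=k-2T .
\]
Then $K'\geq5k/6$ and, as $k$ is large, $T\geq2\sigma\geq2k^{1/4}$. Let $y(x)=\sum_{x_i\leq x}\theta_i(x_i)\leq u(x)$, so that $J(s)=\int_0^sy(x)x^{-2}\,dx$ for every $s$. By~\eqref{eq:Jstar},
\begin{equation}\label{eq:split}
\Xi=\bigl(J(K')-J^*(K')\bigr)+\int_{K'}^K\frac{y(x)-y^*(x)}{x^2}\,dx+\int_K^k\frac{k-y^*(x)}{x^2}\,dx .
\end{equation}

For $x\leq K'$, Lemma~\ref{lem:tail}(c) gives $\P[X(x)\geq k]\leq e^{1-3\sigma/32}\leq k^{-3}$. By Lemma~\ref{lem:tail}(b) we then have $u(x)\leq\kappa x$ with $\kappa=1/(1-k^{-3})$. Scaling and Lemma~\ref{lem:horizon} show that
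\[
J(K')\leq\kappa J^*(\kappa K')+O(k^{-3/2})=J^*(K')+O(k^{-3/2}).
\]
The last term of~\eqref{eq:split} is $O(k^{-3/2})$ because $y^*(x)\geq x-2$.

For the middle term let $\Delta(x)=x+\eta(x)-y(x)$. Then $\Delta\geq u-y\geq0$ and $y-y^*\leq2+\eta-\Delta$. By Lemma~\ref{lem:tail}(a) and~(c),
\[
\int_{K'}^K\bigl(2+\eta(x)\bigr)dx\leq4T+\int_{k^{1/4}}^\sigma\frac{\sigma^2}{4t}\,dt+\int_\sigma^\infty\sigma e^{-3t/(4\sigma)}\,dt=O(r^3\sqrt k).
\]
Altogether,
\begin{equation}\label{eq:tradeoff}
\Xi\leq O(r^3k^{-3/2})-k^{-2}\int_{K'}^K\Delta(x)\,dx .
\end{equation}
If $r=1$ we are done. If $r>1$ we claim that the integral is at least $T^3/(8k)=2^{-15}r^6\sqrt k$. This will complete the proof, since $O(r^3)-2^{-15}r^6$ is bounded from above.

Suppose first that $u(k-T)\leq k-4T$. On $[k-2T,k-T]$ we then have $y(x)\leq k-4T$ and $\Delta(x)\geq2T$, so the integral is at least $2T^2\geq T^3/(8k)$.

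Suppose now that $u(k-T)>k-4T$. Since $r>1$, there is $x^\circ\leq K$ with $V(x^\circ)\geq2\sigma^2/3$. By~\eqref{eq:crude}, $W(x^\circ)\leq x^\circ-3V(x^\circ)/4\leq k-8T$. The point $x'=\min\{x^\circ,k-T\}$ satisfies $V(x')\geq T$. This is clear if $x'=x^\circ$, and otherwise $V(x')\geq u(k-T)-W(x^\circ)>4T$. For $x\geq x'$ we have
\[
\theta_i(x)-\theta_i(x')=\theta_i(x)\bigl(1-\theta_i(x')\bigr)\frac{x-x'}x\geq\theta_i(x')\bigl(1-\theta_i(x')\bigr)\frac{x-x'}{x}.
\]
Summing over the members with $x_i\leq x'$, we obtain for $x\in[k-T,K]$ that
\[
\Delta(x)\geq u(x)-y(x)\geq V(x')\,\frac{x-x'}{x}\geq\frac{T(x-k+T)}k .
\]
The integral in~\eqref{eq:tradeoff} is thus at least $T(T-k^{1/4})^2/(2k)\geq T^3/(8k)$, as claimed.
\end{proof}

\subsection{A Matching Lower Bound}

The proof of Theorem~\ref{thm:upper}(i) points to the worst case: one heavy-tailed buyer, followed by buyers with deterministic valuations $\pi_1,\dots,\pi_{k-1}$. This combines the heavy-tailed buyer from the single-good instances of \citet{AHNPY} and \citet{JLTX} with a shifted version of the harmonic instance. The first buyer almost never purchases, so for $n>k$ one more good can be sold at price $1/k$. A small further gain comes from replacing the last $\Theta(\sqrt k)$ deterministic buyers by about twice as many buyers who each accept with probability $1/2$. The details are in Appendix~\ref{app:lower}.

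\begin{theorem}\label{thm:lower}
The supremum of $\Rd/\Rs$ over regular distributions $F_1,\dots,F_n$ is at least
\begin{enumerate}
\item[(i)] $\Gamma_k$ if $n=k$;
\item[(ii)] $\Gamma_k+1/k$ if $n>k$;
\item[(iii)] $\Gamma_k+1/k+k^{-3/2}/64-O(k^{-2})$ if $n\geq k+\sqrt k$.
\end{enumerate}
\end{theorem}

\section{General Distributions}\label{sec:general}

Without regularity the gap is governed by the number of distinct distributions. Suppose that the buyers are divided into $\tau$ \emph{types} of sizes $n_1,\dots,n_\tau\geq1$, where buyers of the same type have the same distribution. Let $N=\max_tn_t$.

\begin{theorem}\label{thm:general}
For any number $k$ of goods and independent buyers of $\tau$ types with arbitrary distributions,
\[
\frac{\Rx}{\Rs}\leq\tau+\Bigl(1-\frac kN\Bigr)^+ .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:general}}

We apply the secant inequality of \citet[Lemma~4]{DFK} to each type. It is~\eqref{eq:secant} below, and we include a short probabilistic proof.

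\begin{proof}
Let $\nu>k$ and $Y\sim\Bin(\nu-1,q)$. If $k$ goods are rationed uniformly among the successes of $\nu$ trials, a given success is served with probability $\E[k/\max\{k,1+Y\}]$. Moreover, $\max\{k,1+Y\}$ is at most $k$ plus the number of successes among the last $\nu-k$ trials of $Y$. By Jensen's inequality,
\begin{equation}\label{eq:secant}
\E[\min\{\Bin(\nu,q),k\}]=\nu q\,\E\Bigl[\frac k{\max\{k,1+Y\}}\Bigr]\geq\frac{\nu q}{1+q(\nu/k-1)^+}.
\end{equation}
For $\nu\leq k$ the two outer expressions are equal.

Let buyer $i$ have type $t$, and let $q\in(0,1]$. Every buyer of this type accepts the static price $R_i(q)/q$ with probability at least $q$. By~\eqref{eq:secant} with $\nu=n_t$,
\[
R_i(q)\leq\Rs\Bigl(\frac1{n_t}+q\Bigl(\frac1k-\frac1{n_t}\Bigr)^+\Bigr)\leq\Rs\Bigl(\frac1{n_t}+\frac qk\Bigl(1-\frac kN\Bigr)^+\Bigr).
\]
The right-hand side is affine in $q$, so it also bounds $\tR_i(q)$. Summing over all buyers and using $\sum_iq_i\leq k$ proves the theorem.
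\end{proof}

\subsection{A Matching Lower Bound}

For the largest type we use the two-point construction of \citet{DFK}. The other types are placed on widely separated scales, as in the examples of \citet{TW} and \citet{AHNPY}. The proof is in Appendix~\ref{app:general}.

\begin{theorem}\label{thm:general-lower}
For all $k$, all sizes $n_1,\dots,n_\tau$, and all $\delta>0$, there are distributions for the $\tau$ types and an order of the buyers such that $\Rd/\Rs\geq\tau+(1-k/N)^+-\delta$.
\end{theorem}

\appendix

\section{Auxiliary Lemmas for Section~\ref{sec:regular}}\label{app:regular}

\subsection{Proof of Lemma~\ref{lem:tight}}

Feasibility means that $\sum_{x_i\leq x}1/(x+b_i)\leq1$ for all $x>0$. In particular $x_i+b_i\geq1$ for all $i$. Replace $(x_1,b_1)$ by $(0,x_1+b_1)$. This preserves feasibility and does not decrease $J(K)$. We now have $x_1=0$ and $b_1\geq1$.

As long as $b_1>1$ and there is a second member, we modify $b_1$ and $b_2$ as follows. We always keep $b_1\geq1$, so feasibility only needs to be checked for $x\geq x_2$.

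If $b_2\leq1$, replace $(b_1,b_2)$ by $(1,b_1+b_2-1)$. The new numbers have the same sum as the old ones and lie between them, so feasibility is preserved by convexity of $b\mapsto1/(x+b)$. The first term of $J(K)$ grows by $1-1/b_1$. With $B=x_2+b_2\geq1$, the second falls by at most $1/B-1/(B+b_1-1)\leq1-1/b_1$.

If $b_2>1$, let $a_i=1/b_i$ and $s=\min\{1-a_1,a_2\}$. Replace $(a_1,a_2)$ by $(a_1+s,a_2-s)$, deleting the second member if $s=a_2$. Since $a_1+s\geq\max\{a_1,a_2\}$ and $a\mapsto a/(1+xa)$ is concave, feasibility is preserved. The first term of $J(K)$ grows by $s$. The second falls by at most $s$, because the same function is $1$-Lipschitz.

Each step reaches $b_1=1$ or deletes a member. If only one member remains we set $b_1=1$. Finally, for each $j\geq2$, replace $x_j$ by the positive root of $\sum_{i\leq j}1/(x+b_i)=1$. These roots increase with $j$, and by feasibility the $j$th is at most $x_j$. The value does not decrease, since $(1-x/K)/(x+b_j)$ decreases in $x$ for $x\leq K$. \qed

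\subsection{Proof of Lemma~\ref{lem:exchange}}\label{app:exchange}

Fix $j\geq2$ and write
\[
h=h_{j-1},\quad z=z_{j-1},\quad b=b_j,\quad c_m=\frac1{z(m)},\quad w_m=z_j(m),\quad a=\frac1{w_0},\quad q=\frac{w_0}{w_0+b}.
\]
Note that $w_0=x_j$. Sums over $i$ run over $i<j$. For $0\leq\lambda\leq a$ define
\[
E_j(\lambda)=q(a-\lambda)-(c_1-\lambda)^++\sum_{m\geq1}\Bigl[\Bigl(\frac1{w_m}-\lambda\Bigr)^+-(c_{m+1}-\lambda)^+\Bigr].
\]
The inequality of the lemma is $E_j(0)\leq0$. Positive values of $\lambda$ will be needed for Lemma~\ref{lem:horizon}.

If $b=0$, then $w_m=z(m+1)$ for all $m\geq0$ and $E_j(\lambda)=0$. So let $b>0$. Then $h(w_m)=m+w_m/(w_m+b)$, and hence $z(m)<w_m<z(m+1)$. This shows that the terms of the sum are non-negative.

The derivative $h'(x)=1-\sum_ib_i/(x+b_i)^2$ is at most $1$, increasing, and concave. Direct calculation gives, for $x,\rho>0$,
\begin{equation}\label{eq:identities}
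xh'(x)=h(x)+\sum_i\theta_i(x)^2,\qquad
h(\rho x)=\rho\Bigl(h(x)+(\rho-1)\sum_i\frac{\theta_i(x)^2}{1+(\rho-1)\theta_i(x)}\Bigr).
\end{equation}
We derive two bounds on the sum, and then show that one of them always suffices.

\paragraph{First bound.}
Let $m\geq1$. Comparing the slopes of the convex function $h$ on $[z(m),w_m]$ and $[w_m,z(m+1)]$ gives $(z(m+1)-w_m)/(w_m-z(m))\leq b/w_m$. Therefore
\[
\frac{1/w_m-c_{m+1}}{c_m-1/w_m}\leq\frac b{w_m}\cdot\frac{z(m)}{z(m+1)}\leq bc_{m+1}.
\]
So $1/w_m$ is a convex combination of $c_{m+1}$ and $c_m$ with weight at most $bc_{m+1}/(1+bc_{m+1})$ on $c_m$. As $p\mapsto(p-\lambda)^+$ is convex and $bp/(1+bp)$ increases in $p$, the $m$th term of the sum in $E_j(\lambda)$ is at most the integral of $bp/(1+bp)$ over $[c_{m+1},c_m]\cap[\lambda,\infty)$. Summing over $m$ yields
\begin{equation}\label{eq:first}
E_j(\lambda)\leq q(a-\lambda)-\int_\lambda^{\max\{\lambda,c_1\}}\frac{dp}{1+bp}.
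\end{equation}

\paragraph{Second bound.}
Let $m\geq1$ and $x=z(m+1)$, and write $w_m=(1-\delta)x$. Put $S=\sum_i\theta_i(x)^2$, $A=xh'(x)=m+1+S$, and $B=A-\delta S\geq2$. By~\eqref{eq:identities}, $h(w_m)\leq(1-\delta)(m+1-\delta S)$, so
\[
\frac b{w_m+b}=m+1-h(w_m)\geq\delta B,\qquad\text{that is,}\qquad b\geq\frac{(1-\delta)x\,\delta B}{1-\delta B}.
\]
Moreover, $(1-\delta)^2B-(1-\delta B)A\geq\delta\bigl(B(A-2)-S\bigr)\geq0$, because $A-2\geq S$. Hence
\[
\frac1{w_m}-c_{m+1}=\frac\delta{(1-\delta)x}\leq\frac{b(1-\delta B)}{x^2(1-\delta)^2B}\leq\frac b{x^2A}=b\,\psi(m+1),
\]
where $\psi(s)=1/\bigl(z(s)^3h'(z(s))\bigr)=z'(s)/z(s)^3$. For $s>0$ the functions $z$ and $h'\circ z$ are positive and concave. So $\psi$ is log-convex and thus convex, and $\psi(m+1)\leq\int_{m+1/2}^{m+3/2}\psi$. We conclude that
\begin{equation}\label{eq:second}
\sum_{m\geq1}\Bigl(\frac1{w_m}-c_{m+1}\Bigr)\leq\frac b{2z(3/2)^2}.
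\end{equation}

\paragraph{Normalization.}
Let $\zeta=z(1)$ and $\theta_i=\theta_i(\zeta)$. Write $w_0=(1-d)\zeta$ with $0<d<1$, and put
\[
\beta=\frac b\zeta,\qquad\omega=\sum_i\frac{\theta_i^2}{1-d\theta_i},\qquad L=d\omega,\qquad Q=\frac1\omega+\frac1{1-L}.
\]
By~\eqref{eq:identities}, $q=h(w_0)=(1-d)(1-L)$. It follows that $0<L<1$ and
\begin{equation}\label{eq:normal}
\zeta qa=\frac1{1-d+\beta}=1-L,\qquad\beta=d+\frac L{1-L}=LQ,\qquad1-q=\beta(1-L)\leq\beta .
\end{equation}
In particular, the right-hand side of the lemma equals $L/\zeta$.

\paragraph{Case 1: $\omega\geq1-L$.}
Here $d\leq L/(1-L)$, so $d\leq\beta/2$ and $\zeta qa\leq2/(2+\beta)$. By~\eqref{eq:first},
\[
\zeta E_j(0)\leq\frac2{2+\beta}-\frac{\ln(1+\beta)}\beta<0 .
\]

\paragraph{Case 2: $\omega<1-L$.}
Let $g=\pi_1=(\sqrt5-1)/2$, so that $g^2=1-g$. From $1=h(\zeta)\leq\zeta^2/(1+\zeta)$ we get $\zeta\geq1/g$ and $\theta_1\geq g$. Thus $\omega\geq g^2/(1-dg)$, which rearranges to $\omega\geq g^2+gL$ and to $1-\omega\leq g(1-L)$. Consequently $g^2\leq\omega<1$ and
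\begin{equation}\label{eq:Q}
Q\leq\frac1\omega+\min\Bigl\{\frac g{1-\omega},\frac1\omega\Bigr\}.
\end{equation}
For $\rho>1$, identity~\eqref{eq:identities}, together with $\sum_i\theta_i^2\leq\omega$ and $\theta_1\geq g$, gives
\begin{equation}\label{eq:H}
h(\rho\zeta)\leq\rho+\rho(\rho-1)\Bigl(\omega-\frac{g^3(\rho-1)}{1+g(\rho-1)}\Bigr).
\end{equation}
We choose $\rho$ according to the following table.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
range of $\omega$ & $\rho$ & $Q$ is at most & $2\rho^2$ is at least & $h(\rho\zeta)$ is at most\\
\midrule
$[g^2,0.39]$ & $1.346$ & $3.619$ & $3.623$ & $1.497$\\
$[0.39,0.42]$ & $1.338$ & $3.578$ & $3.580$ & $1.499$\\
$[0.42,0.5]$ & $1.314$ & $3.447$ & $3.453$ & $1.495$\\
$[0.5,0.7]$ & $1.273$ & $3.237$ & $3.241$ & $1.498$\\
$[0.7,1)$ & $1.200$ & $2.858$ & $2.880$ & $1.440$\\
\bottomrule
\end{tabular}
\end{center}
The bound~\eqref{eq:Q} is convex on $[g^2,g]$ and equals $2/\omega$ on $[g,1)$, so it only has to be evaluated at the endpoints of the ranges and at $g$. The bound~\eqref{eq:H} increases in $\omega$, so it only has to be evaluated at the right endpoints.

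In every row $h(\rho\zeta)<3/2$, so that $z(3/2)>\rho\zeta$, and $Q/(2\rho^2)\leq1-1/2000$. Since $b=LQ\zeta$, inequality~\eqref{eq:second} gives
\begin{equation}\label{eq:margin}
\sum_{m\geq1}\Bigl(\frac1{w_m}-c_{m+1}\Bigr)\leq\frac Q{2\rho^2}\cdot\frac L\zeta\leq\Bigl(1-\frac1{2000}\Bigr)\frac L\zeta .
\end{equation}
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:horizon}}

Let $\lambda=1/K$. Members with $x_i>K$ do not contribute to $J(K)$. By Lemma~\ref{lem:tight} we may therefore assume that the system is tight, with $\ell$ members and $x_\ell\leq K$. We may also assume that $J(K)\geq J^*(K)$. Let
\[
U_j=\sum_{i\leq j}\frac{1-\lambda x_i}{x_i+b_i}+\sum_{m\geq1}\Bigl(\frac1{z_j(m)}-\lambda\Bigr)^+ .
\]
Then $U_1=J^*(K)$ and $U_\ell\geq J(K)$. In the notation of Appendix~\ref{app:exchange}, $U_j-U_{j-1}=E_j(\lambda)$. It thus suffices to show that $\sum_{j\geq2}E_j(\lambda)\leq O(K^{-3/2})$. Members with $b_j=0$ contribute zero, so we only have to estimate the others.

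\paragraph{Members with $x_j\leq500$.}
By tightness, $h(x)\geq x\bigl(\frac1{1+x_{j-1}}-\frac1{1+x}\bigr)$ for $x\geq x_{j-1}$. The right-hand side exceeds $1$ at $x=2x_{j-1}+2$, so $\zeta\leq1002$. Hence $\mu=\lambda\zeta=O(1/K)$, and we may assume that $\mu\leq1/8000$.

In Case~2 we have $1-q\leq LQ\leq4L$, and~\eqref{eq:margin} gives $\zeta E_j(\lambda)\leq-L/2000+(1-q)\mu\leq0$.

In Case~1, \eqref{eq:first} and~\eqref{eq:normal} give
\[
\zeta E_j(\lambda)\leq\frac1{1-d+\beta}-q\mu-\frac1\beta\ln\frac{1+\beta}{1+\beta\mu}.
\]
If $\beta\geq4$, the logarithm is at least $\ln(5/(1+4\mu))\geq1$, so $E_j(\lambda)\leq0$. For $0<\beta\leq4$ we have $\ln(1+\beta)/\beta-2/(2+\beta)\geq c\beta^2$ with an absolute constant $c>0$, because the left-hand side is positive and asymptotic to $\beta^2/12$ at zero. So for $\beta<4$,
\[
\zeta E_j(\lambda)\leq-c\beta^2+(1-q)\mu\leq-c\beta^2+\beta\mu\leq\mu^2/(4c).
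\]
Such a member has $b_j<4008$, and by feasibility at $x=500$ there are at most $4508$ of them. The members with $x_j\leq500$ therefore contribute at most $O(K^{-2})$ in total.

\paragraph{Members with $x_j>500$.}
We first show that $W(x_j)\geq x_j/41$. Let $w=\max\{1,W(x_j)\}\leq x_j$. Feasibility gives $W(x)\leq\min\{x^2,x\}$ for all $x$, and $W(x)\leq w$ for $x\leq x_j$. Splitting the following integral at $1$, $w$, and $x_j$, we obtain
\[
J(K)\leq\sum_{i=1}^\ell\frac1{x_i+b_i}=\sum_{i=1}^\ell\frac1{K+b_i}+\int_0^K\frac{W(x)}{x^2}\,dx\leq3+\ln\frac{Kw}{x_j}.
\]
On the other hand, $J(K)\geq J^*(K)\geq1+\int_2^K(1/x-\lambda)\,dx\geq\ln(K/2)$. So $w\geq x_j/(2e^3)\geq x_j/41>1$, as required.

Let $A=w_0h'(w_0)$. By~\eqref{eq:identities}, $A=q+\sum_{i<j}\theta_i(x_j)^2\geq W(x_j)\geq x_j/41>1$. Convexity of $h$ gives $1-q\geq h'(w_0)(\zeta-w_0)$. Thus $\bar c=\max\{\lambda,c_1\}$ satisfies $0\leq a-\bar c\leq(1-q)a/A$. The convex function $1/(1+bp)$ lies above its tangent at $a$, which is $q+q(1-q)(a-p)/a$. Substituting this into~\eqref{eq:first},
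\begin{align*}
E_j(\lambda)&\leq q(a-\bar c)-\frac{q(1-q)}{2a}\bigl((a-\lambda)^2-(a-\bar c)^2\bigr)\\
&\leq\frac{q(1-q)a}2\Bigl(\frac2A+\frac1{A^2}-\Bigl(1-\frac\lambda a\Bigr)^2\Bigr)
\leq\frac{q(1-q)}{2x_j}\Bigl(\frac{123}{x_j}-\Bigl(1-\frac{x_j}K\Bigr)^2\Bigr).
\end{align*}
This is non-positive both for $500<x_j\leq K/2$ and for $K/2\leq x_j\leq K-16\sqrt K$.

For the remaining members it is at most $62\,\theta_j(x_j)/x_j^2=O(\theta_j(x_j)/K^2)$. Let $f$ be the first of them, if there is one. Tightness and $h_{f-1}'\leq1$ give
\[
\sum_{j\geq f}\theta_j(x_j)\leq\sum_{j\geq f}\theta_j(x_\ell)=h_{f-1}(x_\ell)\leq h_{f-1}(x_f)+x_\ell-x_f\leq1+16\sqrt K .
\]
These members therefore contribute at most $O(K^{-3/2})$. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}

For (a) let $\eta'=\E[(k-X)^+]\geq t$. Then $(\eta+\eta')^2=(\E|X-k|)^2\leq\E[(X-k)^2]=V+(\eta-\eta')^2$, so $4\eta\eta'\leq V$.

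For (b) write $X=\sum_iB_i$ with independent Bernoulli variables $B_i$. Then $(X-k)^+\leq\sum_iB_i\mathbf 1[X-B_i\geq k]$, and we take expectations.

For (c) note that $u\leq k-t+\eta\leq k-3t/4$ by (a). Since $e^s\leq1+s+s^2$ for $|s|\leq1$, independence gives $\E[e^{(X-u)/\sigma}]\leq e^{V/\sigma^2}\leq e$. Thus $\E[e^{(X-k)/\sigma}]\leq e^{1-3t/(4\sigma)}$. The two claims follow from Markov's inequality and from $s^+\leq e^{s-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Each instance is a system whose first member is $(\epsilon,1)$ and which satisfies $u(x)\leq x$ for $x<k$. It is therefore $k$-feasible, and $\Rs\leq1$. The buyers arrive in the order of the system, and buyer $i$ is offered the price $1/x_i$. The first buyer pays $1/(1+\epsilon)$ in expectation and purchases with probability $\epsilon/(1+\epsilon)$. As $\epsilon\to0$ the revenue thus tends to
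\begin{equation}\label{eq:revenue}
1+\int_0^\infty\frac{\E[\min\{Y(x),k\}]}{x^2}\,dx,
\end{equation}
where $Y(x)$ is the number of buyers $i\geq2$ with $x_i\leq x$ and $v_i\geq1/x_i$.

For (i) add buyers with deterministic valuations $\pi_1,\dots,\pi_{k-1}$. Then $u(x)\leq x/(1+x)+y^*(x)\leq x$, and the revenue tends to $\Gamma_k$. For (ii) give the other $n-k$ buyers the deterministic valuation $1/k$. The revenue tends to $\Gamma_k+1/k$. In this instance $\min\{Y(x),k\}$ equals $y^*(x)$ for $x<k$ and $k$ for $x\geq k$.

For (iii) we may assume that $k$ is large. Let $\ell=\lfloor\sqrt k/4\rfloor$ and $\delta=\ell^2/k\leq1/16$. After the first buyer take deterministic buyers with valuations $\pi_1,\dots,\pi_{k-\ell-1}$, and then the pairs $(\xi_i,\xi_i)$ with
\[
\xi_i=k-\ell+\delta+i/2<k,\qquad i=1,\dots,2\ell-1 .
\]
Each of the latter accepts its own price with probability $1/2$. The remaining buyers, of whom there are at least $\ell+1$, have valuation $1/k$.

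For $x<\xi_1$ we have $u(x)\leq x$ as before. Let $\xi_1\leq x<k$, and let $i$ be the largest index with $\xi_i\leq x$. For $s\leq i$ we have $x/(x+\xi_s)\leq1/2+\ell/(2k)$, so $u(x)\leq k-\ell+i/2+\delta=\xi_i\leq x$.

The integrand in~\eqref{eq:revenue} differs from that of instance (ii) only on $I=[k-\ell,k)$. Using $1/\pi_m=m(1+\pi_m)>m+1-1/(m+1)$, we find
\begin{align*}
\int_I\bigl(\E[Y(x)]-y^*(x)\bigr)dx&=\frac12\sum_{i=1}^{2\ell-1}(k-\xi_i)-\sum_{m=k-\ell}^{k-1}\Bigl(k-\frac1{\pi_m}\Bigr)\\
&\geq\frac{(2\ell-1)(\ell-2\delta)}4-\frac{\ell(\ell-1)}2-1\geq\frac\ell4-\ell\delta-1 .
\end{align*}
It remains to account for the cap at $k$. Let $Z_i$ be a centered $\Bin(i,1/2)$ variable. When exactly $i\geq1$ of the $\xi_s$ are at most $x$, which happens on a part of $I$ of length at most $1/2$, the variable $Y(x)-k$ is distributed as $Z_i-(\ell+1-i/2)$. By Jensen's inequality, $\E[(Z_i-t)^+]\leq\E[(Z_{2\ell}-t)^+]$ for all $t$. As $Z_{2\ell}$ is symmetric,
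\[
\int_I\E[(Y(x)-k)^+]\,dx\leq\int_0^\infty\E[(Z_{2\ell}-t)^+]\,dt=\frac{\E[Z_{2\ell}^2]}4=\frac\ell8 .
\]
So $\varphi(x)=\E[\min\{Y(x),k\}]-y^*(x)$ satisfies $\int_I\varphi\geq\ell/16-1$. Since $\E[Y(x)]-y^*(x)=O(1)$ on $I$, it also satisfies $\int_I|\varphi|=O(\ell)$. Finally, $x^{-2}=k^{-2}(1+O(\ell/k))$ on $I$. The limiting revenue therefore exceeds $\Gamma_k+1/k$ by at least $k^{-2}(\ell/16-O(1))=k^{-3/2}/64-O(k^{-2})$. \qed

\section{Proof of Theorem~\ref{thm:general-lower}}\label{app:general}

Let $n_1=N$, let the buyers of type $1$ arrive last, and let $M$ be large. A buyer of type $t$ has valuation $M^t$ with probability $1/(n_tM^t)$. Otherwise the valuation is $0$, except that it is $1/k$ if $t=1$ and $N>k$.

A static price of at most $1/k$ earns at most $1$. A larger static price earns at most $\max_tM^t\sum_{s\geq t}M^{-s}\leq M/(M-1)$.

For the dynamic prices, offer $M^t$ to each buyer of type $t$, except that the last $k$ buyers are offered $1/k$ if $N>k$. The probability that any of the high prices is accepted tends to zero as $M\to\infty$. So each buyer finds a good available with probability tending to one, independently of its own valuation. The revenue thus tends to $\tau$ if $N\leq k$, and to $(\tau-1)+(N-k)/N+1=\tau+1-k/N$ if $N>k$. \qed

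\end{document}
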